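\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{mdframed}

\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Mort}{\mathrm{Mort}}
\newcommand{\MinRank}{\textsc{MinRankWord}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A cubic lower bound for the\\ linear Černý problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear version of the Černý conjecture, due to Rystsov, asserts that if some $n\times n$ rational matrices generate a finite monoid containing zero, then zero is a product of at most $n^2$ of them. It implies the Černý conjecture. We disprove it by constructing two matrices, all of whose products have entries in $\{-1,0,1\}$, for which the shortest zero product has length $n^3/216-O(n^2)$. Hence no argument valid for all finite matrix monoids can give a subcubic bound on reset words. We also lower the general upper bound from $2^{O(n^2)}$ to $O(n^22^n)$, and show that a product of minimum rank in a finite monoid of rational matrices can be found, in compressed form, in polynomial time.
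\end{abstract}

\section{Introduction}\label{sec:introduction}
A word resets a deterministic finite automaton if it sends all states to the same state. Černý~\cite{Cerny} found $n$-state automata whose shortest reset words have length $(n-1)^2$, and the conjecture named after him says that no automaton with a reset word needs a longer one. Pin and Frankl~\cite{Pin83,Frankl} proved the bound $\frac{n^3-n}{6}$. Szykuła~\cite{Szykula18} and Shitov~\cite{Shitov} lowered its leading constant slightly. See~\cite{Szykula26} for a recent survey.

Much of the work on this problem uses linear algebra. The letters of an automaton with $n+1$ states act linearly on the $n$-dimensional space of vectors whose coordinates sum to zero, and the reset words are exactly the words acting as the zero matrix. This suggests a more general question. Consider any set of $n\times n$ rational matrices generating a finite monoid that contains zero, and let $\Mort(n)$ be the largest possible length of its shortest zero product. Černý's automata give $\Mort(n)\geq n^2$. Rystsov's conjecture~\cite{Rystsov92}, in the rational form studied by Almeida and Steinberg~\cite{AS}, is that
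\[
\Mort(n)\leq n^2 .
\]
This would imply the Černý conjecture, and any bound $\Mort(n)=O(n^{3-\eps})$ would give the same bound for reset words. Finiteness cannot be dropped, because the existence of a zero product is undecidable already for $3\times3$ integer matrices~\cite{Paterson}.

In this paper we show that $\Mort(n)$ is at least cubic and at most singly exponential.

\subsection{Previous work and our results.}
Almeida and Steinberg~\cite{AS} proved quadratic bounds for a class of finite monoids, and deduced the Černý conjecture for the corresponding automata. In general they obtained $\Mort(n)\leq 2^{O(n^2\log n)}$, which Kiefer and Ryzhikov~\cite{KR26} improved to $2^{O(n^2)}$. For matrices with \emph{nonnegative} integer entries, Kiefer and Mascle~\cite{KM} proved the bound $O(n^5)$. We are not aware of an earlier superquadratic lower bound. We prove
\[
\frac{n^3}{216}-O(n^2)\;\leq\;\Mort(n)\;\leq\;(2^n-1)\frac{n(n+1)}{2}.
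\]
The lower bound is our main result. It uses two generators, one of them a permutation matrix. Every element of the monoid has entries in $\{-1,0,1\}$, as is the case for monoids coming from automata.

Gawrychowski and Straszak~\cite{GS} proved that the shortest reset word is NP-hard to approximate within $n^{1-\eps}$, and took this as informal evidence that constructive methods cannot reach $O(n^{3-\eps})$. Our lower bound is an unconditional obstacle of a different kind. A proof of any $o(n^3)$ bound on reset words, constructive or not, must use some property of automata that fails for finite monoids of $\{-1,0,1\}$-matrices. Our examples are not automata, and we neither prove nor disprove an $O(n^{3-\eps})$ bound for reset words. We also leave open whether $\Mort(n)$ is polynomial.

The upper bound comes with an algorithm. Whether a finite matrix monoid contains zero can be read off from the spectral radius of the average tensor square of its generators (compare~\cite{PV,KM}). This test gives neither a zero product nor the minimum rank. For monoids of $\{0,1\}$-matrices both can be found in polynomial time~\cite{KM,KR25}. We find the minimum rank, and a compressed word attaining it, in polynomial time for all finite monoids of rational matrices.

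Several of our ingredients are known. Waiting for two cycles of coprime lengths to align is a standard source of quadratic lower bounds; see, for instance, Ożarowski's example in~\cite{Szykula26}. Lowering the rank by passing from $w$ to $wuw$ is Pin's method for automata~\cite{Pin78}. Invariant quadratic forms and tensor squares were used by Protasov and Voynov~\cite{PV} to study semigroups of constant spectral radius. The new point in the lower bound is a linear map that returns the two cycles to their starting position and changes only a phase, unless they are aligned.

\subsection{Organization of the paper.}
Section~\ref{sec:preliminaries} fixes the notation. In Section~\ref{sec:simple} we build a gadget in which a single decrease of the rank takes quadratically many letters. In Section~\ref{sec:main} we force linearly many vectors to use this gadget one after another, which gives the cubic bound. The upper bound is proved in Section~\ref{sec:upper} and turned into an algorithm in Section~\ref{sec:algorithm}. The Appendix extends the search for a zero product to integer matrices of joint spectral radius at most one.

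\section{Preliminaries}\label{sec:preliminaries}
\subsection{Matrix Systems.}
A \emph{system} of dimension $n$ assigns an $n\times n$ matrix $M_a$ to every letter $a$ of a finite alphabet $\Sigma$. The entries are rational unless we say otherwise. For $w=a_1\ldots a_\ell$ let $M_w=M_{a_1}\cdots M_{a_\ell}$; the empty word $\eps$ gets the identity matrix. Matrices act on row vectors, and we write $vw$ for $vM_w$ and $\rk(w)$ for $\rk(M_w)$.

A system is \emph{finite} if the set $\{M_w:w\in\Sigma^*\}$ is finite. In a finite system every $M_w$ has an idempotent power. A \emph{zero word} is a word $w$ with $M_w=0$.

\subsection{Automata as Systems.}
Take an automaton with states $0,1,\ldots,n$ and transition function $\delta$. Let a word $w$ send the unit vector $e_i\in\Q^{n+1}$ to $e_{\delta(i,w)}$, and put $v_i=e_i-e_0$. Then
\[
v_iw=v_{\delta(i,w)}-v_{\delta(0,w)},\qquad v_0=0 .
\]
In the basis $v_1,\ldots,v_n$ this is a system of dimension $n$ whose products have entries in $\{-1,0,1\}$. Its zero words are the reset words of the automaton.

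\subsection{Sixth Roots of Unity.}\label{subsec:roots}
Let $\zeta=e^{i\pi/3}$, $\K=\Q(\zeta)$ and $\Omega=\{1,\zeta,\ldots,\zeta^5\}$. We have $\zeta^2=\zeta-1$, or equivalently
\begin{equation}\label{eq:zeta}
\zeta+\zeta^{-1}=1 .
\end{equation}
We describe our constructions over $\K$ and then apply the following lemma.

\begin{lemma}\label{lemma:rational}
Suppose all products of a system of dimension $N$ over $\K$ have entries in $\Omega\cup\{0\}$. Then there is a system of dimension $2N$ over the same alphabet, whose products have entries in $\{-1,0,1\}$, and in which every word has twice its original rank. Permutation matrices remain permutation matrices.
\end{lemma}

\begin{proof}
Regard $\K^N$ as a vector space over $\Q$, with the basis $1,\zeta$ in every coordinate. This doubles the dimension of every subspace. It replaces an entry $\alpha+\beta\zeta$ by the block $\alpha I+\beta Z$, where
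\[
Z=\begin{pmatrix}0&1\\-1&1\end{pmatrix}.
\]
The elements of $\Omega$ are $\pm1,\pm\zeta,\pm(\zeta-1)$, and the blocks $\pm I,\pm Z,\pm(Z-I)$ have entries in $\{-1,0,1\}$.
\end{proof}

\subsection{Compressed Words.}
A \emph{straight-line program} is a list of rules, each defining a word as a concatenation of letters and previously defined words. It represents the last word defined, and its size is the total length of the rules. We study the following problem, in which finiteness is a promise.

\begin{mdframed}
\MinRank\\
Given a finite system, find $r=\min_w\rk(w)$ and a straight-line program for a word of rank $r$.
\end{mdframed}

\section{Simple Lower Bound}\label{sec:simple}
Pin~\cite{Pin78} showed that if a word $w$ does not have minimum rank in an $n$-state automaton, then $wuw$ has smaller rank for some $u$ of length at most $n$. We first show that this fails for finite systems. The gadget built here is reused in the next section.

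\begin{theorem}\label{thm:simple}
For every $p\geq2$ there is a finite system of dimension $4p+2$ over $\{a,b\}$ which has a zero word, and in which $\rk(bub)=\rk(b)=2$ whenever $|u|<p(p+1)-1$.
\end{theorem}

\subsection{Idea.}
We split a vector into two parts, which the letter $a$ moves around cycles of lengths $p$ and $p+1$. Each cycle has one marked position. The letter $b$ erases whatever stands on a marked position, adds up the rest, and splits the sum again. We want the vector to vanish only if both parts are erased at the same moment.

Suppose the two parts are added with coefficients $\alpha$ and $\beta$. An unsuccessful attempt then multiplies the vector by $\alpha$, $\beta$ or $\alpha+\beta$. These three numbers should be nonzero, and the monoid should be finite, so all three must be roots of unity. This is impossible over the reals, but~\eqref{eq:zeta} is a solution over $\K$.

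\subsection{Construction.}
Let $C_p$ be the vector space over $\K$ with basis $x_i$ for $i\in\Z_p$ and $y_j$ for $j\in\Z_{p+1}$. We call it the \emph{clock}. The letter $a$ acts on it by
\[
x_ia=x_{i+1},\qquad y_ja=y_{j+1}.
\]
The starting vector is $s_0=x_0+y_0$. Define a linear map $\lambda:C_p\to\K$ by
\[
\lambda(x_i)=\begin{cases}0&\text{if }i=-1\text{ in }\Z_p,\\ \zeta^{-1}&\text{otherwise,}\end{cases}
\qquad
\lambda(y_j)=\begin{cases}0&\text{if }j=-1\text{ in }\Z_{p+1},\\ \zeta&\text{otherwise.}\end{cases}
\]
For $t\geq0$ let $f(t)=\lambda(s_0a^t)$. In this section the letter $b$ acts by $vb=\lambda(v)s_0$.

\subsection{Properties of $C_p$.}
Let $T$ consist of all vectors $x_i$, $y_j$ and $x_i+y_j$. The letter $a$ permutes $T$, and $s_0\in T$.

\begin{proposition}\label{prop:clock}
We have $\lambda(v)\in\Omega\cup\{0\}$ for every $v\in T$. Moreover, $f(t)=0$ if and only if $p(p+1)$ divides $t+1$.
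\end{proposition}

\begin{proof}
The first claim is clear for $x_i$ and $y_j$. The value $\lambda(x_i+y_j)$ is $0$ if both indices are $-1$, it is $\zeta$ or $\zeta^{-1}$ if exactly one of them is $-1$, and it is $1$ otherwise, by~\eqref{eq:zeta}. Since $s_0a^t=x_t+y_t$, we get $f(t)=0$ exactly when the coprime numbers $p$ and $p+1$ both divide $t+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By Proposition~\ref{prop:clock}, the set $\Omega T\cup\{0\}$ is closed under both letters. It contains the basis, so it contains every row of every product. Hence all products have entries in $\Omega\cup\{0\}$.

The letter $b$ has rank one over $\K$, and the word $ba^{t_1}ba^{t_2}\cdots ba^{t_h}b$ acts as $f(t_1)\cdots f(t_h)M_b$. This is nonzero if every $t_g$ is less than $p(p+1)-1$, while $ba^{p(p+1)-1}b$ is a zero word. Now apply Lemma~\ref{lemma:rational}.
\end{proof}

\section{Lower Bound of Order $n^3$}\label{sec:main}
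We now prove the main theorem. Using many separate clocks would not help, since each of them would have to be small. Instead, many vectors share one clock. The letter $b$ empties the clock whenever it loads the next vector, so the waiting times of different vectors cannot overlap.

\begin{theorem}\label{thm:main}
For every $p\geq2$ there is a system of dimension $6p$ over $\{a,b\}$ such that:
\begin{enumerate}
\item $M_a$ is a permutation matrix,
\item all products have entries in $\{-1,0,1\}$, so the system is finite,
\item the shortest zero word has length exactly $p^3+p^2+1$.
\end{enumerate}
\end{theorem}

\subsection{Construction.}
Extend the clock $C_p$ by new basis vectors $s_1,\ldots,s_{p-1}$, which form a queue. The resulting space $V_p$ has dimension $(2p+1)+(p-1)=3p$ over $\K$. We keep the notation $s_0=x_0+y_0$ and read the index of $s_c$ modulo $p$.

The letter $a$ acts on $C_p$ as before and fixes $s_1,\ldots,s_{p-1}$. The letter $b$ now acts by
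\[
vb=\lambda(v)s_1\quad\text{for }v\in C_p,
\qquad
s_cb=s_{c+1}\quad\text{for }1\leq c\leq p-1 .
\]
In particular $s_{p-1}b=x_0+y_0$. Thus $b$ moves the content of the clock to one end of the queue and loads the clock from the other end.

\subsection{Properties of $V_p$.}
All ranks in the next two lemmas are over $\K$.

\begin{lemma}\label{lemma:finite}
All products of the system on $V_p$ have entries in $\Omega\cup\{0\}$.
\end{lemma}

\begin{proof}
Let $T'=T\cup\{s_1,\ldots,s_{p-1}\}$. The letter $a$ permutes $T'$. The letter $b$ maps $s_1,\ldots,s_{p-1}$ into $T'$, and by Proposition~\ref{prop:clock} it maps $T$ into $\Omega s_1\cup\{0\}$. So $\Omega T'\cup\{0\}$ is closed under both letters. As it contains the basis, it contains every row of every product.
\end{proof}

Every word containing $b$ can be written uniquely as
\begin{equation}\label{eq:blocks}
w=a^{t_0}b\;(a^{t_1}b)\cdots(a^{t_h}b)\;a^{t},\qquad h\geq0 .
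\end{equation}
For $1\leq g\leq h$ we call $a^{t_g}b$ the $g$-th \emph{block}, and we say that it is \emph{erasing} if $f(t_g)=0$.

\begin{lemma}\label{lemma:rank}
Suppose the indices of the erasing blocks of $w$ fall into exactly $k$ residue classes modulo $p$. Then $\rk(w)=p-k$.
\end{lemma}

\begin{proof}
The vectors $s_0,\ldots,s_{p-1}$ are linearly independent. Let $S$ be their span. Since $\lambda\neq0$, the image of $b$ is $S$. As $a$ is invertible, the image of $a^{t_0}b$ is also $S$, and the suffix $a^t$ does not affect the rank. So $\rk(w)$ is the rank of the product of the blocks, restricted to $S$.

The $g$-th block sends $s_0$ to $f(t_g)s_1$, and sends $s_c$ to $s_{c+1}$ for $c\neq0$. By induction on $h$,
\[
s_c\,(a^{t_1}b)\cdots(a^{t_h}b)=
\Bigg(\prod_{\substack{1\leq g\leq h\\ g\equiv1-c\ (\mathrm{mod}\ p)}}f(t_g)\Bigg)s_{c+h}.
\]
The vectors $s_{c+h}$ for $c\in\Z_p$ are linearly independent, and exactly $k$ of the $p$ coefficients vanish.
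\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A zero word of the system on $V_p$ must contain $b$, so it has the form~\eqref{eq:blocks}. By Lemma~\ref{lemma:rank} it has at least $p$ erasing blocks. By Proposition~\ref{prop:clock} each of them has at least $p(p+1)$ letters. The first $b$ belongs to no block, so the length is at least $1+p^2(p+1)$. Conversely,
\[
b\,\big(a^{p(p+1)-1}b\big)^p
\]
has exactly this length and is a zero word by Lemma~\ref{lemma:rank}. Finally, Lemmas~\ref{lemma:finite} and~\ref{lemma:rational} give a system of dimension $6p$ with the same zero words, which has the first two properties.
\end{proof}

\begin{corollary}\label{cor:cubic}
$\Mort(n)\geq n^3/216-O(n^2)$. In particular, Rystsov's conjecture is false.
\end{corollary}

\begin{proof}
For $n\geq12$ take $p=\lfloor n/6\rfloor$, and add $n-6p$ coordinates on which $a$ acts as the identity and $b$ as zero. This does not change the zero words.
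\end{proof}

\begin{remark}
For $p=35$ the dimension is $210$ and the shortest zero word has length $44101=210^2+1$. The proof also shows that, for $0\leq k\leq p$, the shortest word of rational rank $2(p-k)$ has length $1+kp(p+1)$. So each of linearly many successive decreases of the rank costs quadratically many letters, however the word is chosen. This is the worst case allowed for in the proof of the Pin--Frankl bound.
\end{remark}

\section{Upper Bound of Order $n^22^n$}\label{sec:upper}
Theorem~\ref{thm:simple} shows that the middle word in $wuw$ may need quadratic length. We now prove that quadratic length is always enough. Throughout the rest of the paper $d=n(n+1)/2$.

\begin{theorem}\label{thm:upper}
A finite system of dimension $n$ and minimum rank $r$ has a word of rank $r$ and length at most $(2^{n-r}-1)d$. In particular, $\Mort(n)\leq(2^n-1)d$.
\end{theorem}

\subsection{Idea.}
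The condition $\rk(wuw)=\rk(w)$ says that some determinant is nonzero, and such conditions are not preserved by linear combinations. In a finite system, however, the maps that preserve the rank form a finite group, so they preserve a positive definite form. This turns the condition into an equation of degree two in the entries of $M_u$. An equation of this kind can be checked on short words.

\subsection{Test Sets.}
For a word $u$ let $\tau(u)=(1,M_u\otimes M_u)\in\Q^{1+n^4}$. Its coordinates are the constant $1$ and all products of two entries of $M_u$.

\begin{definition}
A set $U$ of words of length at most $d$ is a \emph{test set} if $\eps\in U$ and the span of $\tau(U)$ contains $\tau(u)$ for every word $u$ of length at most $d$.
\end{definition}

The next lemma is the usual basis computation for weighted automata~\cite{Tzeng}.

\begin{lemma}\label{lemma:testset}
A test set of size at most $n^4+1$ can be computed in polynomial time.
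\end{lemma}

\begin{proof}
Let $U_0=\{\eps\}$. To obtain $U_{i+1}$, start from $U_i$, go through the words $ua$ with $u\in U_i$ and $a\in\Sigma$, and add a word whenever its vector $\tau(ua)$ is not in the span of the vectors of the words already chosen. For a fixed letter $a$, the vector $\tau(ua)$ is a linear function of $\tau(u)$. By induction, the span of $\tau(U_i)$ contains $\tau(u)$ for all $|u|\leq i$. So $U_d$ is a test set.

The chosen vectors are linearly independent, so there are at most $n^4+1$ of them. All words considered have length at most $d$, so all numbers have polynomially many bits.
\end{proof}

\subsection{Properties of Test Sets.}

\begin{lemma}\label{lemma:key}
Let $U$ be a test set of a finite system, and let $w$ be a word with $\rk(wuw)=\rk(w)$ for every $u\in U$. Then $w$ has minimum rank.
\end{lemma}

\begin{proof}
Let $r=\rk(w)$; we may assume $r>0$. Write $M_w=LR$, where $L$ is an $n\times r$ matrix and $R$ is an $r\times n$ matrix, both of rank $r$. For every word $u$ define the $r\times r$ matrix $F(u)=RM_uL$. Then
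\[
M_{wuw}=LF(u)R,\qquad F(u)F(v)=F(uwv).
\]
The map $X\mapsto LXR$ is injective and preserves rank. Therefore the matrices $F(u)$ form a finite set closed under multiplication, and $F(u)$ is invertible for every $u\in U$.

Let $G$ consist of all invertible matrices of the form $F(u)$, $u\in\Sigma^*$. This set is finite, nonempty and closed under multiplication, so it is a group. The matrix
\[
P=\sum_{g\in G}gg^{\mathsf T}
\]
is positive definite and satisfies $gPg^{\mathsf T}=P$ for every $g\in G$. Consequently, every $u\in U$ satisfies
\begin{equation}\label{eq:form}
F(u)PF(u)^{\mathsf T}=P .
\end{equation}
Each entry of $F(u)PF(u)^{\mathsf T}-P$ is a linear function of $\tau(u)$. Hence~\eqref{eq:form} holds for all words of length at most $d$.

We extend it to all words. Put $X=LPL^{\mathsf T}$ and $\sigma(u)=(1,M_uXM_u^{\mathsf T})$. These vectors lie in the space of pairs $(c,Y)$, where $c\in\Q$ and $Y$ is a symmetric $n\times n$ matrix. This space has dimension $d+1$. Let $H_i$ be the span of all $\sigma(u)$ with $|u|\leq i$. The vector $\sigma(au)$ is the image of $\sigma(u)$ under the linear map $(c,Y)\mapsto(c,M_aYM_a^{\mathsf T})$. So if $H_{i+1}=H_i$, then $H_i$ is invariant under all these maps and contains $\sigma(u)$ for every $u$. Since $\dim H_0=1$, this happens for some $i\leq d$.

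Equation~\eqref{eq:form} says that $\sigma(u)$ lies in the subspace $\{(c,Y):RYR^{\mathsf T}=cP\}$. This subspace contains $H_d$, so~\eqref{eq:form} holds for every word $u$. As $P$ is invertible, so is every $F(u)=RM_uL$. Hence $\rk(u)\geq r$ for every $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Start with $w_0=\eps$, which has rank $n$. As long as $\rk(w_i)>r$, Lemma~\ref{lemma:key} gives a word $u_i$ of length at most $d$ such that $w_{i+1}=w_iu_iw_i$ has smaller rank than $w_i$. There are at most $n-r$ steps. Since $|w_{i+1}|\leq2|w_i|+d$, we have $|w_i|\leq(2^i-1)d$.
\end{proof}

\begin{remark}
For the $\{0,1\}$-transition matrices of an automaton, $L$ and $R$ can be chosen so that $G$ consists of permutation matrices. Then $F(u)$ is invertible exactly when all its column sums are $1$. This equation has degree one, which is why a middle word of linear length suffices for automata. By Theorem~\ref{thm:simple}, the value $d$ is optimal for general finite systems up to a constant factor.
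\end{remark}

\section{Finding a Word of Minimum Rank}\label{sec:algorithm}
The proof of Theorem~\ref{thm:upper} takes at most $n$ steps, but it multiplies matrices of exponentially long words. To keep the numbers small, we run it modulo a prime.

\begin{theorem}\label{thm:algorithm}
\MinRank{} can be solved in deterministic polynomial time. The straight-line program found has size $O(n^3)$ and represents a word of length at most $n2^nd$.
\end{theorem}

\subsection{Construction.}
Let $\Delta$ be the product of all denominators in the input, and let $q$ be the smallest prime not dividing $\Delta$. It is one of the first $\lfloor\log_2\Delta\rfloor+1$ primes, so it can be found in polynomial time. Every $M_w$ can be reduced modulo $q$. We write $\rk_q$ for the rank after this reduction, so that $\rk_q(w)\leq\rk(w)$. The algorithm is as follows.
\begin{enumerate}
\item Compute a test set $U$ over $\Q$, and set $w:=\eps$.
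\item While some $u\in U$ satisfies $\rk_q(wuw)<\rk_q(w)$, set $w:=wuw$.
\item Return the number $\rk_q(w)$ and the word $w^n$.
\end{enumerate}
We store $w$ as a straight-line program, together with $M_w$ modulo $q$.

\subsection{Properties of the Algorithm.}
Reduction modulo $q$ may lower the rank of a product, but it does not do so for idempotents.

\begin{lemma}\label{lemma:idempotent}
If $E=M_e$ satisfies $E^2=E$, then $\rk_q(E)=\rk(E)$.
\end{lemma}

\begin{proof}
Over any field, the ranks of an idempotent $E$ and of $I-E$ sum to $n$. Reduction modulo $q$ increases neither rank, so it preserves both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
The loop runs at most $n$ times. Each iteration performs polynomially many operations modulo $q$ and adds one rule of length at most $d+2$. Together with Lemma~\ref{lemma:testset}, this gives the bounds on the time, the size and the length.

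Let $w$ be the word after the loop, and let $r=\rk_q(w)$. Choose $k\geq n$ such that $M_w^k$ is idempotent, and put $e=w^k$. Since $\eps\in U$, we have $\rk_q(w^2)=\rk_q(w)$. So, modulo $q$, all positive powers of $M_w$ have the same row space and the same column space. The rank of a product $XYX'$ depends on $X$ only through its row space, and on $X'$ only through its column space. Hence
\[
\rk_q(eue)=\rk_q(wuw)=r\qquad\text{for every }u\in U .
\]
By Lemma~\ref{lemma:idempotent}, $\rk(e)=\rk_q(e)=r$. Thus $r=\rk_q(eue)\leq\rk(eue)\leq\rk(e)=r$ for every $u\in U$, and Lemma~\ref{lemma:key} shows that $r$ is the minimum rank. The ranks of the powers of an $n\times n$ matrix are constant from the $n$-th power on, so $\rk(w^n)=\rk(e)=r$.
\end{proof}

\appendix

\section{Joint Spectral Radius at Most One}
Kiefer and Mascle~\cite{KM} consider nonnegative integer matrices of joint spectral radius at most one, which may generate an infinite monoid. Under this assumption no product has an eigenvalue of modulus greater than one. We show that this property is enough for our algorithm to find a zero word, with no restriction on signs. The reduction to finite systems is a classical trace argument, also used in~\cite{AS}.

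\begin{theorem}\label{thm:radius}
Suppose a system of integer matrices has a zero word, and no product has an eigenvalue of modulus greater than one. Then the algorithm of Section~\ref{sec:algorithm} returns, in polynomial time, a straight-line program for a zero word of length at most $n2^nd$.
\end{theorem}

\begin{proof}
The bounds on the time and the length did not use finiteness, so we only prove correctness. Here $q=2$.

Take a maximal chain of subspaces of $\Q^n$ invariant under all letters. Their intersections with $\Z^n$ have torsion-free quotients, so $\Z^n$ has a basis adapted to the chain. Changing to this basis affects neither the ranks modulo $q$ nor the property of being a test set. Every $M_u$ is now a block triangular integer matrix, and the system acts irreducibly over $\Q$ on each diagonal block. Let $D_u$ be the block diagonal part of $M_u$. The matrices $D_u$ form a system. The set $U$ is a test set for it, because $(1,D_u\otimes D_u)$ is a linear function of $\tau(u)$.

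We claim that this system is finite. Fix one diagonal block, and let $\mathcal A$ be the $\Q$-algebra spanned by the products in that block. It is finite-dimensional and has a faithful simple module, so it is simple by Wedderburn's theorem. The set
\[
\{X\in\mathcal A:\tr(XY)=0\text{ for all }Y\in\mathcal A\}
\]
is a two-sided ideal that does not contain the identity, so it is zero. Choose a basis $Y_1,\ldots,Y_m$ of $\mathcal A$ consisting of products. Every product $X$ is then determined by the numbers $\tr(XY_i)$. These are integers of absolute value at most $n$, which proves the claim.

Let $w$ be the word after the loop. Choose $k\geq1$ such that $D_w^k$ is idempotent and $M_w^k$ is idempotent modulo $q$, and put $e=w^k$. As in the proof of Theorem~\ref{thm:algorithm}, $\rk_q(M_{eue})=\rk_q(M_e)$ for every $u\in U$. Modulo $q$, the matrix $M_{eue}$ therefore permutes the finite image of $M_e$ and vanishes on its kernel, so some positive power of it equals $M_e$. The same holds for the diagonal blocks, whence $\rk_q(D_{eue})=\rk_q(D_e)$. Lemma~\ref{lemma:idempotent} now gives $\rk(D_{eue})=\rk(D_e)$, and by Lemma~\ref{lemma:key} the matrix $D_e$ has minimum rank in its system. That rank is zero, since a zero word exists. So $D_w$ is nilpotent. Hence $M_w$ is nilpotent too, and $M_w^n=0$.
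\end{proof}

\end{document}
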